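\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stab}{\mathit{stab}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\sep}{\mathit{sep}}
\newcommand{\SubG}{\mathit{Sub}_G}
\newcommand{\hnv}{h_{\mathrm{nv}}}
\newcommand{\htop}{h_{\mathrm{nv}}^{\mathrm{top}}}
\newcommand{\acts}{\curvearrowright}

\title{Positive naive entropy implies finite stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a measure preserving action of an arbitrary countable group has positive naive entropy, then a positive measure set of points have finite stabilizer. The same holds for stationary actions, and a topological version holds for minimal actions. This strengthens theorems of Meyerovitch and of Alpeev and Seward, which rest on positivity of sofic or outer Rokhlin entropy. The proof gives a sharp entropy bound along one sequence of finite sets that serves all measure preserving actions of the group. As consequences, stationary random subgroups and uniformly recurrent subgroups have zero naive entropy, and faithful actions with completely positive naive entropy are free.
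\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov--Sinai entropy has several extensions to actions of non-amenable groups. Among them are Bowen's \emph{sofic entropy} \cite{BowSofic}, Seward's \emph{Rokhlin entropy} (see \cite{AS}), and the \emph{naive entropy} of Bowen and Burton \cite{BowEx,Burton}:
\[
\hnv(\mu)=\sup_{\alpha}\,\inf_{F}\frac{1}{|F|}\HH_\mu(\alpha^F).
\]
Here $\alpha$ runs over finite partitions and $F$ over non-empty finite subsets of the group. Positive sofic entropy implies positive naive entropy, and so does positive Rokhlin entropy of a free action. Neither converse holds. Some consequences of positive sofic entropy survive under the weaker hypothesis, such as Li--Yorke chaos and untameness \cite{LR}. Others do not, such as the existence of non-diagonal orbit IE-pairs \cite{LR} and chaos along every infinite sequence \cite{Liu}.

Meyerovitch \cite{Mey} proved that positive sofic entropy forces the stabilizer to be finite on a set of positive measure. We show that this consequence survives, and that it needs neither soficity of the group nor invariance of the measure:

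\begin{theorem}\label{thm:main}
Let $G$ be a countable group and let $G\acts(X,\mu)$ be a probability preserving action, or more generally a stationary action. If $\hnv(\mu)>0$, then
\[
\mu(\{x\in X : |\stab(x)|<\infty\})>0 .
\]
For an ergodic action this set therefore has full measure.
\end{theorem}

From now on $G$ is countably infinite, and $1/\infty=0$. We deduce Theorem \ref{thm:main} from a quantitative statement in which the sets $F$ are chosen before the action.

\begin{theorem}\label{thm:universal}
For every generating probability measure $m$ on $G$ there is a sequence $(F_n)$ of non-empty finite subsets of $G$ such that the following hold for every $m$-stationary action $G\acts(X,\mu)$ and every finite partition $\alpha$.
\begin{enumerate}
\item[(a)] $|F_nx|/|F_n|\to 1/|\stab(x)|$ for $\mu$-almost every $x$.
\item[(b)] $\displaystyle \limsup_{n\to\infty}\frac{\HH_\mu(\alpha^{F_n})}{|F_n|}\le \log|\alpha|\int\frac{d\mu(x)}{|\stab(x)|}$.
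\item[(c)] Suppose $\mu$ is invariant, and let $\mu_k$ be $\mu$ conditioned on the set $X_k=\{x:|\stab(x)|=k\}$. Then, omitting terms with $\mu(X_k)=0$,
\[
\limsup_{n\to\infty}\frac{\HH_\mu(\alpha^{F_n})}{|F_n|}\le\sum_{1\le k<\infty}\frac{\mu(X_k)}{k}\,\HH_{\mu_k}(\alpha).
\]
\end{enumerate}
\end{theorem}

An invariant measure is stationary for every $m$, so a single sequence serves all probability preserving actions of $G$. The bounds are attained for every possible law of the stabilizer (Example \ref{ex:sharp}). The method also applies to minimal actions, whether or not they carry an invariant measure:

\begin{theorem}\label{thm:minimal}
Let $G\acts X$ be a minimal continuous action on a compact Hausdorff space, and put $k=\min_{x\in X}|\stab(x)|$. Then $\htop(\UU)\le\frac1k\log N(\UU)$ for every finite open cover $\UU$. If the topological naive entropy is positive, then some finite normal subgroup of $G$ contains the stabilizers of all points in a dense $G_\delta$ set.
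\end{theorem}

Stationarity cannot be relaxed to quasi-invariance (Example \ref{ex:nonsingular}). Minimality cannot be dropped either: the free group of rank two acts on its space of subgroups with positive topological naive entropy, although every stabilizer is infinite (Proposition \ref{prop:chabauty}).

The first results of this kind are due to Weiss for amenable groups \cite{Weiss} and to Seward for the $f$-invariant of free groups \cite{SewF}. The strongest earlier result that we know is that of Alpeev and Seward \cite[Theorem 1.11, Corollary 1.12]{AS}. It shows that an action with infinite stabilizers has zero outer Rokhlin entropy in every free extension. It also shows that, for stabilizers of size at least $k$, sofic entropy is at most $1/k$ times Rokhlin entropy. Part (c) above is a naive counterpart of this bound. Their theorem covers non-free extensions as well, a relative setting that we do not treat. Related structural consequences of positive sofic and Rokhlin entropy are in \cite{Hayes,SewK}. For naive entropy, Bowen observed that actions with infinite \emph{kernel} have entropy zero \cite[Lemma 9.3]{BowZero}. Statements in the spirit of part (a), for balls in negatively curved groups, appear in \cite{Can,DY}.

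The proof in \cite{Mey} reconstructs a configuration from a sparse sample. Such a reconstruction alone gives no bound on naive entropy (Example \ref{ex:gap}). We keep from \cite{Mey} the plan of recording information about stabilizers cheaply and then using it to discard repeated observations. The new ingredient is the construction of finite sets $F$ with $|Fx|$ much smaller than $|F|$. It comes from the fact that a random walk on $G$ cannot be guessed from its trajectory in $X$ when stabilizers are infinite.

\section{Notation and definitions}

\subsection{Naive entropy and stationary actions}

We write $F\Subset G$ if $F$ is a non-empty finite subset of $G$. An action $G\acts(X,\mu)$ is a Borel action on a standard Borel space with a probability measure $\mu$. We regard a \textbf{finite partition} as a Borel map $\alpha$ from $X$ to a finite set, whose size is denoted by $|\alpha|$. Its Shannon entropy is $\HH_\mu(\alpha)$. For $F\Subset G$ let $\alpha^F(x)=(\alpha(fx))_{f\in F}$, and set
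\[
\hnv(\mu,\alpha)=\inf_{F\Subset G}\frac{\HH_\mu(\alpha^F)}{|F|},\qquad \hnv(\mu)=\sup_\alpha\hnv(\mu,\alpha).
\]
We use this definition whether or not $\mu$ is invariant.

Consider next a continuous action on a compact space and a finite open cover $\UU$. Let $N(\UU)$ be the least size of a subcover, let $\UU^F=\bigvee_{f\in F}f^{-1}\UU$, and set
\[
\htop(\UU)=\inf_{F\Subset G}\frac{\log N(\UU^F)}{|F|}.
\]
The \textbf{topological naive entropy} is the supremum of $\htop(\UU)$ over $\UU$.

A probability measure $m$ on $G$ is \textbf{generating} if its support generates $G$ as a semigroup. An action is \textbf{$m$-stationary} if $\mu=\sum_g m(g)\,g_*\mu$, and \textbf{stationary} if this holds for some generating $m$. An $m$-stationary action is also stationary for $\sum_{j\ge1}2^{-j}m^{*j}$. We may therefore assume throughout that
\[
m(g)>0\quad\text{for all } g\in G.
\]
The \textbf{random walk} is given by $w_0=1$ and $w_i=s_i\cdots s_1$, where the steps $s_i$ are independent with law $m$. Thus $w_n$ has law $m^{*n}$.

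\subsection{Comparison with sofic and Rokhlin entropy}

This subsection shows that Theorem \ref{thm:main} contains the theorem of \cite{Mey}, and that its hypothesis is strictly weaker. It is not needed for the proofs of our three theorems.

We use Austin's formulation of sofic entropy \cite{Austin}, as in \cite{Mey}. Realize a probability preserving action as the shift $(gx)_h=x_{g^{-1}h}$ on $\chi^G$, where $(\chi,d)$ is a Cantor set. Let $\xi$ be a map from $G$ to the permutations of a finite set $V$. For $z\in\chi^V$ and $v\in V$, define $\Pi_vz\in\chi^G$ by $(\Pi_vz)_{g^{-1}}=z_{\xi_g(v)}$. For a weak-$*$ neighborhood $\OO$ of $\mu$, let $\Map(\OO,\xi)$ be the set of $z$ with $|V|^{-1}\sum_v\delta_{\Pi_vz}\in\OO$. For a sofic approximation $\Sigma=(\xi_n)$ on sets $V_n$,
\[
h_\Sigma(\mu)=\sup_{\delta>0}\inf_{\OO}\limsup_{n\to\infty}\frac1{|V_n|}\log\sep_\delta(\Map(\OO,\xi_n)),
\]
where $\sep_\delta$ is the largest size of a $\delta$-separated subset for the metric $|V|^{-1}\sum_v d(z_v,z'_v)$.

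The next inequality is known. It was found by Ab\'ert, Austin, Bowen, Seward and Weiss; see the introductions of \cite{Burton,SewW}. We include a proof to make clear that freeness is not needed.

\begin{lemma}\label{lem:sofic}
Every probability preserving action of a sofic group satisfies $h_\Sigma(\mu)\le\hnv(\mu)$.
\end{lemma}

\begin{proof}
Fix $\delta,\epsilon>0$. Choose a continuous map $\phi$ from $\chi$ to a finite set $A$ whose fibers have diameter less than $\delta$, and put $\alpha(x)=\phi(x_1)$. Given $F\Subset G$, choose a convex neighborhood $\OO$ of $\mu$ on which $\HH_\nu(\alpha^F)\le\HH_\mu(\alpha^F)+\epsilon$.

Write $\xi=\xi_n$, $V=V_n$ and $\Omega=\{\phi\circ z:z\in\Map(\OO,\xi)\}\subset A^V$. Then $\sep_\delta(\Map(\OO,\xi))\le|\Omega|$. Suppose $\Omega\neq\emptyset$, and let $\omega$ be a uniformly random element of $\Omega$. Put $S_v=\{\xi_f(v):f\in F\}$. Since $\alpha^F(\Pi_vz)=(\phi(z_{\xi_f(v)}))_{f\in F}$, concavity of entropy and convexity of $\OO$ give
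\[
\frac1{|V|}\sum_{v\in V}\HH(\omega|_{S_v})\le\HH_\mu(\alpha^F)+\epsilon .
\]
Let $V'$ be the set of $u\in V$ for which the points $\xi_f^{-1}(u)$, $f\in F$, are distinct. Then $|V\setminus V'|=o(|V|)$ as $n\to\infty$, and each $u\in V'$ lies in $S_v$ for $|F|$ values of $v$. Shearer's inequality \cite{CGFS} therefore gives $|F|\,\HH(\omega|_{V'})\le\sum_v\HH(\omega|_{S_v})$. Hence
\[
\frac{\log|\Omega|}{|V|}\le\frac{\HH_\mu(\alpha^F)+\epsilon}{|F|}+o(1).
\]
Take the infimum over $F$ and $\epsilon$, and then the supremum over $\delta$.
\end{proof}

\begin{remark}
Zero naive entropy also implies zero outer Rokhlin entropy in any free extension $X$, which is the conclusion of \cite{AS} for free extensions. Indeed, by \cite{ST}, $X$ has a free factor $\mathcal F$ of Rokhlin entropy less than any given $\epsilon$. By \cite[Theorem 1.5]{SewW}, the factor generated by $\mathcal F$ and a finite partition $\alpha$ has Rokhlin entropy at most $\hnv(\mu,\alpha)$ relative to $\mathcal F$. Apply this to an increasing sequence of partitions generating a factor of zero naive entropy. Countable subadditivity \cite[Corollary 1.5]{AS} then bounds the outer entropy of that factor by $\epsilon$.
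\end{remark}

The following is a measure theoretic variant of an example of Li and Rong \cite[Proposition 5.2]{LR}.

\begin{example}\label{ex:gap}
Let $G$ be the free group on $a,b$. The set $I=G/\langle a\rangle\sqcup G/\langle b\rangle$ is the vertex set of the Bass--Serre tree, in which each $g\in G$ is an edge joining $g\langle a\rangle$ to $g\langle b\rangle$. A non-empty finite forest has more vertices than edges, so
\begin{equation}\label{eq:tree}
|F\langle a\rangle/\langle a\rangle|+|F\langle b\rangle/\langle b\rangle|>|F|\qquad\text{for all }F\Subset G.
\end{equation}
Let $G$ act by shifts on $\{0,1\}^I$ with the uniform product measure $\mu$. The action is ergodic because the orbits in $I$ are infinite. It is essentially free because every $g\neq1$ moves infinitely many vertices. For $\alpha(x)=(x_{\langle a\rangle},x_{\langle b\rangle})$, inequality \eqref{eq:tree} applied to $F^{-1}$ gives $\hnv(\mu,\alpha)\ge\log2$.

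Since $a$ acts aperiodically, there are sets $B$ of arbitrarily small measure that meet almost every $\langle a\rangle$-orbit. Up to a null set, the $a$-invariant set $\{x_{\langle a\rangle}=1\}$ is the union of the $\langle a\rangle$-translates of its intersection with $B$. The same applies to $b$. So there are generating partitions of arbitrarily small entropy, and the Rokhlin entropy is zero. Sofic entropy is at most Rokhlin entropy \cite[Proposition 1.10]{AS}, so $h_\Sigma(\mu)\le0$ for every $\Sigma$.
\end{example}

\subsection{Stabilizers and random subgroups}

Let $\SubG\subset\{0,1\}^G$ be the compact space of subgroups of $G$, with the conjugation action. For any Borel action, $\stab(x)=\{g:gx=x\}$ defines an equivariant Borel map to $\SubG$. Stationarity enters the proof of Theorem \ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:recurrence}
Let $G\acts(X,\mu)$ be $m$-stationary. Then $\mu$-almost every $x$ has the following property: for every $K\Subset\stab(x)$, almost surely $K\subset\stab(w_ix)$ for infinitely many $i$.
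\end{lemma}

\begin{proof}
By stationarity, the map $((s_1,s_2,\dots),x)\mapsto((s_2,s_3,\dots),s_1x)$ preserves $m^{\mathbb N}\times\mu$. Apply the Poincar\'e recurrence theorem to each of the countably many sets $G^{\mathbb N}\times\{x:K\subset\stab(x)\}$, $K\Subset G$, and then use Fubini's theorem.
\end{proof}

Meyerovitch deduced from his theorem that $G\acts\SubG$ has zero topological sofic entropy. Theorems \ref{thm:main} and \ref{thm:minimal} give the following. Recall that a \textbf{uniformly recurrent subgroup} is a minimal subsystem of $\SubG$ \cite{GW}.

\begin{cor}\label{cor:sub}
Every stationary measure on $\SubG$, and in particular every invariant random subgroup, has zero naive entropy. Every uniformly recurrent subgroup has zero topological naive entropy.
\end{cor}

\begin{proof}
The stabilizer of $L\in\SubG$ is its normalizer, which contains $L$. So the set $B$ of subgroups with finite stabilizer is countable. It is invariant, and all its orbits are infinite. Suppose an $m$-stationary measure $\theta$ charges $B$. The atoms of maximal mass in $B$ form a non-empty finite set. Since $\theta(\{L\})=\sum_gm(g)\theta(\{g^{-1}Lg\})$, this set is invariant, a contradiction. Thus $\theta(B)=0$, and $\hnv(\theta)=0$ by Theorem \ref{thm:main}.

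Suppose a uniformly recurrent subgroup has positive entropy. By Theorem \ref{thm:minimal} it contains some $L$ whose normalizer lies in a finite normal subgroup. Then $L\in B$ and $L$ has finitely many conjugates, again a contradiction.
\end{proof}

\section{Guessing a random walk from its coset}

This section contains two lemmas about cosets in $G$. No measure on $X$ is involved.

\begin{defn}
For a probability measure $p$ on $G$ and a subgroup $L\le G$, let
\[
Q(p,L)=\sum_{y\in G/L}\max_{g\in y}p(g).
\]
\end{defn}

This is the best probability of guessing a $p$-random element $w$ when only the coset $wL$ is known. To bound it, we split a uniform part off the step distribution and condition the walk on its projected trajectory. Both devices are classical; the second is familiar from random walks on lamplighter groups \cite{KV}.

\begin{lemma}\label{lem:guess}
Let $K\Subset G$, let $c=\min_{g\in K}m(g)$, and let $M,r,n\ge1$ be integers. For a subgroup $L\le G$, put $L_i=w_iLw_i^{-1}$ and
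\[
N_n=|\{0\le i<n:|L_i\cap K|\ge M\}|.
\]
Then
\[
Q(m^{*n},L)\le\frac1M+(1-c)^r+\PP(N_n<r).
\]
\end{lemma}

\begin{proof}
Attach marks $b_i\in\{0,1\}$ to the steps, so that the pairs $(s_i,b_i)$ are independent with law
\[
\PP(s_i=g,\ b_i=1)=c\,1_K(g),\qquad\PP(s_i=g,\ b_i=0)=m(g)-c\,1_K(g).
\]
Let $y_i=w_iL\in G/L$. Then $y_i=s_iy_{i-1}$, and the stabilizer of $y_i$ is $L_i$. Call step $i$ a \emph{hidden loop} if
\[
|L_{i-1}\cap K|\ge M,\qquad b_i=1,\qquad y_i=y_{i-1}.
\]
The record $R=(y_i,b_i)_{i=1}^n$ takes countably many values, and it determines which of the first $n$ steps are hidden loops.

\smallskip
\noindent\textbf{Claim A:} Let $\rho$ be a value of $R$ that has positive probability and contains a hidden loop. Then $\PP(w_n=g\mid R=\rho)\le1/M$ for every $g\in G$.

\noindent\textbf{Proof of Claim A:} Write $\rho=(z_i,\beta_i)_{i=1}^n$ and $z_0=L$. Then
\[
\{R=\rho\}=\bigcap_{i=1}^n\{s_iz_{i-1}=z_i,\ b_i=\beta_i\}.
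\]
The $i$-th event on the right involves only $(s_i,b_i)$. So $s_1,\dots,s_n$ remain independent given $R=\rho$. If step $j$ is a hidden loop, the conditional law of $s_j$ is uniform on $K\cap\stab(z_{j-1})$, which has at least $M$ elements. Once the other steps are fixed, at most one value of $s_j$ solves $s_n\cdots s_1=g$. This proves Claim A.

\smallskip
\noindent\textbf{Claim B:} The probability that none of the first $n$ steps is a hidden loop is at most $(1-c)^r+\PP(N_n<r)$.

\noindent\textbf{Proof of Claim B:} Let $\tau_j$ be the $j$-th time $i\ge0$ at which $|L_i\cap K|\ge M$, with $\tau_j=\infty$ if there is no such time. These are stopping times. On the event $\tau_j<\infty$, and given the marked steps up to time $\tau_j$, step $\tau_j+1$ is a hidden loop with probability $c\,|L_{\tau_j}\cap K|\ge c$. By induction on $r$,
\[
\PP(\tau_r<\infty\text{ and none of the steps }\tau_1+1,\dots,\tau_r+1\text{ is a hidden loop})\le(1-c)^r.
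\]
If $N_n\ge r$ then $\tau_r+1\le n$. This proves Claim B.

\smallskip
For each coset $y$, choose $\sigma(y)\in y$ at which $m^{*n}$ attains its maximum on $y$. Then
\[
Q(m^{*n},L)=\sum_{y\in G/L}\PP(w_n=\sigma(y))=\PP(w_n=\sigma(y_n)).
\]
The element $\sigma(y_n)$ is a function of $R$. The lemma follows by conditioning on $R$ and applying the two claims.
\end{proof}

We now pass from measures to sets by a level set decomposition, as in Namioka's argument for F{\o}lner's condition \cite{Nam}. We keep all the level sets, so that the resulting set works for every subgroup at once.

\begin{lemma}\label{lem:levels}
For every probability measure $p$ on $G$ and every $\epsilon>0$ there is $E\Subset G$ such that
\[
\frac{|EL/L|}{|E|}\le Q(p,L)+\epsilon\qquad\text{for all }L\le G.
\]
\end{lemma}

\begin{proof}
Choose an integer $N$ and a probability measure $q$ on $G$, with values in $\frac1N\mathbb Z$, such that $\|p-q\|_1\le\epsilon$. Then $Q(q,L)\le Q(p,L)+\epsilon$ for every $L$.

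For $1\le j\le N$ let $D_j=\{g:Nq(g)\ge j\}$. Each $g$ lies in $Nq(g)$ of these sets, and each coset $y$ meets $N\max_{g\in y}q(g)$ of them. Hence
\[
\sum_j|D_j|=N,\qquad\sum_j|D_jL/L|=N\,Q(q,L).
\]
Since $G$ is infinite, there are $g_1,\dots,g_N\in G$ for which the sets $g_jD_j$ are pairwise disjoint. Their union $E$ has $N$ elements. Left translation permutes $G/L$, so $|EL/L|\le\sum_j|D_jL/L|=|E|\,Q(q,L)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:universal} and \ref{thm:minimal}}

For each $n\ge1$ we make the following choices, which depend only on $G$ and $m$.
\begin{itemize}
\item Choose $E_n\Subset G$ by Lemma \ref{lem:levels}, with $p=m^{*n}$ and $\epsilon=1/n$. Then every point $x$ of every $G$-set satisfies
\begin{equation}\label{eq:E}
\frac{|E_nx|}{|E_n|}\le Q(m^{*n},\stab(x))+\frac1n.
\end{equation}
\item Choose $A_n\Subset G$ with $|A_n|=n|E_n|$ so that the sets $aE_n$, $a\in A_n$, are pairwise disjoint. This is possible because $G$ is infinite.
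\item Put $F_n=A_nE_n$. Then
\begin{equation}\label{eq:F}
|F_n|=|A_n||E_n|=n|E_n|^2.
\end{equation}
\end{itemize}

Given an action on $X$, let
\[
\pi_n(x)=\{(e,e')\in E_n\times E_n:ex=e'x\}.
\]
This is an equivalence relation on $E_n$ with $|E_nx|$ classes. The map $\pi_n$ takes at most $2^{|E_n|^2}$ values. By \eqref{eq:F}, the cost of recording it is negligible compared with $|F_n|$. The next lemma says that this one record serves all the translates $aE_n$.

\begin{lemma}\label{lem:names}
Let $\alpha$ be any map from $X$ to a finite set. On the fiber of $\pi_n$ through a point $x$, the map $\alpha^{F_n}$ takes at most $|\alpha|^{|A_n||E_nx|}$ values.
\end{lemma}

\begin{proof}
Let $D\subset E_n$ contain one element of each class of $\pi_n(x)$. If $\pi_n(x')=\pi_n(x)$ and $(e,e')\in\pi_n(x)$, then $aex'=ae'x'$ for every $a\in A_n$. So on this fiber $\alpha^{F_n}$ is determined by $\alpha^{A_nD}$, and $|D|=|E_nx|$.
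\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
(a) Let $x$ satisfy the conclusion of Lemma \ref{lem:recurrence}, and put $L=\stab(x)$. Then $L_i=\stab(w_ix)$. Take a positive integer $M\le|L|$ and a set $K\subset L$ with $|K|=M$. In the notation of Lemma \ref{lem:guess}, $N_n\to\infty$ almost surely. Letting $n\to\infty$ and then $r\to\infty$ in that lemma gives $\limsup_nQ(m^{*n},L)\le1/M$. Since $M\le|L|$ was arbitrary, \eqref{eq:E} yields
\[
\limsup_{n\to\infty}\frac{|E_nx|}{|E_n|}\le\frac1{|\stab(x)|}.
\]
The fibers of $g\mapsto gx$ are cosets of $\stab(x)$, and $|F_nx|\le|A_n||E_nx|$. Hence
\[
\frac1{|\stab(x)|}\le\frac{|F_nx|}{|F_n|}\le\frac{|E_nx|}{|E_n|}.
\]
So both ratios converge to $1/|\stab(x)|$. This proves (a), and by bounded convergence
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\int\frac{|E_nx|}{|E_n|}\,d\mu(x)=\int\frac{d\mu(x)}{|\stab(x)|}.
\end{equation}

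(b) We have $\HH_\mu(\pi_n)\le|E_n|^2\log2$. So by \eqref{eq:F},
\begin{equation}\label{eq:chain}
\frac{\HH_\mu(\alpha^{F_n})}{|F_n|}\le\frac{\log2}{n}+\frac{\HH_\mu(\alpha^{F_n}\mid\pi_n)}{|A_n||E_n|}.
\end{equation}
By Lemma \ref{lem:names}, $\HH_\mu(\alpha^{F_n}\mid\pi_n)\le|A_n|\log|\alpha|\int|E_nx|\,d\mu(x)$. Now (b) follows from \eqref{eq:mean}.

(c) Suppose first that $|\stab(x)|=k<\infty$ almost everywhere. Fix $a\in A_n$ and a fiber $P$ of $\pi_n$ of positive measure. Let $\mu_P$ be $\mu$ conditioned on $P$. Write $[e]$ for the class of $e\in E_n$ in the equivalence relation corresponding to $P$, and $t$ for the number of classes. Then $|[e]|\le k$ and $\sum_{e}1/|[e]|=t$.

Let $h_e\le\log|\alpha|$ be the entropy of $x\mapsto\alpha(aex)$ under $\mu_P$. Equivalent elements $e$ give the same function on $P$. Therefore
\[
\HH_{\mu_P}(\alpha^{aE_n})\le\sum_{e\in E_n}\frac{h_e}{|[e]|}\le\frac1k\sum_{e\in E_n}h_e+\Big(t-\frac{|E_n|}k\Big)\log|\alpha|.
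\]
The average of $h_e$ over the fibers $P$ is $\HH_\mu(\alpha^{\{ae\}}\mid\pi_n)$. This is at most $\HH_\mu(\alpha)$, because $\mu$ is invariant. Averaging over $P$ and summing over $a\in A_n$, we obtain
\[
\frac{\HH_\mu(\alpha^{F_n}\mid\pi_n)}{|A_n||E_n|}\le\frac{\HH_\mu(\alpha)}k+\Big(\int\frac{|E_nx|}{|E_n|}\,d\mu(x)-\frac1k\Big)\log|\alpha|.
\]
Together with \eqref{eq:mean} and \eqref{eq:chain}, this proves (c) in this case.

For a general invariant $\mu$, fix $M\ge1$. The sets $X_1,\dots,X_M$ and $X'=\{x:|\stab(x)|>M\}$ are invariant and partition $X$. Let $\mu'$ be $\mu$ conditioned on $X'$. Omitting sets of measure zero,
\[
\HH_\mu(\alpha^{F_n})\le\log(M+1)+\sum_{k\le M}\mu(X_k)\HH_{\mu_k}(\alpha^{F_n})+\mu(X')\HH_{\mu'}(\alpha^{F_n}).
\]
Divide by $|F_n|$ and let $n\to\infty$. The case just proved applies to each $\mu_k$. By (b), the last term contributes at most $(\log|\alpha|)/M$. Letting $M\to\infty$ proves (c).
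\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If almost every stabilizer is infinite, Theorem \ref{thm:universal}(b) gives $\hnv(\mu,\alpha)=0$ for every $\alpha$. The set of points with finite stabilizer is invariant, which gives the last assertion.
\end{proof}

For topological entropy we need a bound that is uniform in $x$. Fix any fully supported $m$ and use the sets chosen above.

\begin{lemma}\label{lem:uniform}
Let $G$ act continuously on a compact space $X$. Let $M\ge1$ be an integer, and suppose there is $K\Subset G$ such that
\begin{equation}\label{eq:confined}
|\stab(x)\cap K|\ge M\qquad\text{for all }x\in X.
\end{equation}
Then $\htop(\UU)\le\frac1M\log N(\UU)$ for every finite open cover $\UU$.
\end{lemma}

\begin{proof}
For $L=\stab(x)$ we have $N_n=n$ in Lemma \ref{lem:guess}. Taking $r=n$ and using \eqref{eq:E} gives
\[
\frac{|E_nx|}{|E_n|}\le\gamma_n:=\frac1M+(1-c)^n+\frac1n\qquad\text{for all }x\in X.
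\]
Take a subcover $\UU_0$ of size $N(\UU)$ and a map $\alpha:X\to\UU_0$ with $x\in\alpha(x)$ for all $x$. Each $x$ lies in $\bigcap_{f\in F_n}f^{-1}\alpha(fx)\in\UU^{F_n}$. So $N(\UU^{F_n})$ is at most the number of values of $\alpha^{F_n}$. By Lemma \ref{lem:names} and \eqref{eq:F},
\[
\frac{\log N(\UU^{F_n})}{|F_n|}\le\frac{\log2}n+\gamma_n\log N(\UU).
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
We use a Baire category argument that is standard in the study of uniformly recurrent subgroups (compare \cite{GW}). For an integer $M\ge1$, the set $Y_M=\{x:|\stab(x)|\ge M\}$ is the union of the countably many closed sets $\mathit{Fix}(S)=\{x:S\subset\stab(x)\}$ with $|S|=M$.

Suppose $Y_M$ is not meager. Then some $\mathit{Fix}(S)$ has non-empty interior. By minimality and compactness, finitely many translates $g_j\mathit{Fix}(S)=\mathit{Fix}(g_jSg_j^{-1})$ cover $X$. So \eqref{eq:confined} holds with $K=\bigcup_jg_jSg_j^{-1}$, and in particular $Y_M=X$.

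For every integer $1\le M\le k$ we have $Y_M=X$, which is not meager. Thus \eqref{eq:confined} holds for some $K$, and Lemma \ref{lem:uniform} gives the entropy bound.

If the entropy is positive, then $k<\infty$. Since $Y_{k+1}\neq X$, the set $Y_{k+1}$ is meager. Its complement $Z$ is an invariant dense $G_\delta$ set. Take $K$ satisfying \eqref{eq:confined} with $M=k$. For $x\in Z$ we have $|\stab(x)|=k$, so $\stab(x)\subset K$. Hence $\bigcup_{x\in Z}\stab(x)$ is a finite, conjugation invariant set of elements of finite order. By Dicman's lemma \cite[14.5.7]{Rob}, any such set generates a finite normal subgroup.
\end{proof}

\section{Sharpness of the bounds and the hypotheses}

The first two examples use the Bernoulli shift over a random subgroup (compare \cite{AGV}). Let $G$ act on $[0,1]^G$ by $(gx)(t)=x(tg)$. For $L\le G$, let $\lambda_L$ be the law of the function that takes independent uniform values on the left cosets of $L$. Then $g_*\lambda_L=\lambda_{gLg^{-1}}$, and $\stab(x)=L$ for $\lambda_L$-almost every $x$.

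For a probability measure $\theta$ on $\SubG$, put $\lambda_\theta=\int\lambda_L\,d\theta(L)$. Let $\alpha$ be the indicator of $\{x(1)<1/2\}$. Then $\HH_{\lambda_L}(\alpha^F)=|FL/L|\log2$, so by concavity of entropy
\begin{equation}\label{eq:lower}
\HH_{\lambda_\theta}(\alpha^F)\ge\log2\int|FL/L|\,d\theta(L)\qquad\text{for all }F\Subset G.
\end{equation}

\begin{example}\label{ex:sharp}
If $\theta$ is stationary or invariant, then so is $\lambda_\theta$, and the stabilizer has law $\theta$. Since $|FL/L|\ge|F|/|L|$, inequality \eqref{eq:lower} and Theorem \ref{thm:universal}(b) give
\[
\hnv(\lambda_\theta,\alpha)=\lim_{n\to\infty}\frac{\HH_{\lambda_\theta}(\alpha^{F_n})}{|F_n|}=\log2\int\frac{d\theta(L)}{|L|}.
\]
So equality holds in (b), and also in (c) when $\theta$ is invariant. In particular, a stationary $\theta$ is the law of the stabilizer in some stationary action of positive naive entropy if and only if it charges the finite subgroups.
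\end{example}

\begin{example}\label{ex:nonsingular}
Let $G$ be free on $a,b$. Let $\theta$ be carried by the conjugates of $\langle a\rangle$ and $\langle b\rangle$, with positive mass on each conjugate and mass $1/3$ on each of $\langle a\rangle$ and $\langle b\rangle$. Then $\lambda_\theta$ is quasi-invariant and almost every stabilizer is infinite. Yet \eqref{eq:tree} and \eqref{eq:lower} give $\hnv(\lambda_\theta,\alpha)\ge\frac13\log2$.
\end{example}

The next proposition shows that minimality is needed in Theorem \ref{thm:minimal}. It also shows that the vanishing of the topological sofic entropy of $\SubG$ has no naive analogue, in spite of Corollary \ref{cor:sub}.

\begin{prop}\label{prop:chabauty}
Let $G$ be free on $a,b$. Then every point of $\SubG$ has infinite stabilizer, and $G\acts\SubG$ has positive topological naive entropy.
\end{prop}

\begin{proof}
A non-trivial subgroup is infinite and lies in its normalizer, and the trivial subgroup is normal. This proves the first assertion.

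Let $S=\{a^{\pm1},b^{\pm1}\}$ and $\beta(L)=L\cap\{t^{-1}s:s,t\in S\}$. The fibers of $\beta$ form a clopen partition $\UU$, and $N(\UU^F)$ is the number of values of $\beta^F$. We show that this number is at least $2^{|F|/2}$ for every $F\Subset G$. It is unchanged by right translation of $F$, so assume $1\in F$.

Consider the Cayley tree with edges $\{g,sg\}$, $s\in S$, and let $T$ be the smallest subtree containing $F$. Let $F_0$ be the set of elements of $F$ of degree at most $2$ in $T$. Every leaf of $T$ lies in $F_0$, and a finite tree has at least as many leaves as vertices of degree at least $3$. Hence $|F_0|\ge|F|/2$. For each $g\in F_0$, choose distinct $s_g,t_g\in S$ with $s_gg,t_gg\notin T$.

Given $J\subset F_0$, form a finite set $Y$ as follows. It contains a copy $\bar g$ of each vertex $g$ of $T$, one new point for each $g\in J$, and two new points for each $g\in F_0\setminus J$. Prescribe $s\cdot\bar g=\overline{sg}$ whenever $s\in S$ and $g,sg\in T$. For $g\in F_0$, prescribe $s_g\cdot\bar g$ and $t_g\cdot\bar g$ to be the new points belonging to $g$, equal if $g\in J$ and distinct otherwise. With each prescription $s\cdot y=z$, also prescribe $s^{-1}\cdot z=y$.

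No letter receives two different values at the same point. So $a$ and $b$ are partial injections of $Y$. Extend them to permutations to obtain an action of $G$ on $Y$, and let $L_J$ be the stabilizer of $\bar1$. Since $T$ is connected, $g\cdot\bar1=\bar g$ for all $g\in T$. Thus, for $g\in F_0$,
\[
t_g^{-1}s_g\in gL_Jg^{-1}\iff s_g\cdot\bar g=t_g\cdot\bar g\iff g\in J.
\]
So $\beta^F(L_J)$ determines $J$, and $\htop(\UU)\ge\frac12\log2$.
\end{proof}

\section{Finite stabilizers and completely positive naive entropy}

A \textbf{factor} of $G\acts(X,\mu)$ is its image under an equivariant Borel map, equipped with the push-forward measure. It is \textbf{trivial} if that measure is a point mass. An action has \textbf{completely positive naive entropy} if all its non-trivial factors have positive naive entropy. It is \textbf{faithful} if no $g\ne1$ fixes almost every point.

By Lemma \ref{lem:sofic}, completely positive sofic entropy implies completely positive naive entropy. So our last corollary extends the freeness results of Weiss \cite{Weiss} and Meyerovitch \cite{Mey}. The deduction follows the one in \cite{Mey}.

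\begin{cor}
Let $G\acts(X,\mu)$ be a non-trivial stationary action of a countably infinite group with completely positive naive entropy. Then there is a finite normal subgroup $N$ such that $\stab(x)=N$ almost everywhere. If the action is faithful, it is essentially free.
\end{cor}

\begin{proof}
By Corollary \ref{cor:sub}, the factor $(\SubG,\stab_*\mu)$ has zero naive entropy. Hence $\stab_*\mu$ is the point mass at some subgroup $N$. This point mass is stationary, so $N$ is normal. The action is a non-trivial factor of itself, so $N$ is finite by Theorem \ref{thm:main}. Every element of $N$ fixes almost every point, so $N=\{1\}$ if the action is faithful.
\end{proof}

\end{document}
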